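\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Gromov hyperbolicity of elliptic tubes]{Gromov hyperbolicity and rigidity of Lempert's elliptic tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elliptic tube over a properly convex domain $D\subset\RP^n$ is shown to be Gromov hyperbolic for the Kobayashi distance if and only if $D$ is Gromov hyperbolic for the Hilbert distance. The constants do not depend on $n$, and the Gromov boundary is the topological one. We treat tubes of every angle, and obtain Steinness and rigidity theorems for complexified convex real projective manifolds.
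\end{abstract}

\maketitle

\section{Introduction}

Lempert \cite{Le} attached to a domain $D\subset\RP^n$ its elliptic tube $D^e\subset\CP^n$, the union of the discs whose diameters are the segments of $D$. When $D$ is properly convex, he showed that the Kobayashi distance of $D^e$ extends the Hilbert distance of $D$. Alessandrini and Saracco \cite{AS} proved that $D^e$ is then $\C$-convex and complete Kobayashi-hyperbolic. So $D^e$ is a proper geodesic space, and one can ask when it is hyperbolic in the stronger sense of Gromov.

This question has been answered for other classes of domains. Strongly pseudoconvex domains are Gromov hyperbolic by Balogh and Bonk \cite{BB}. Convex domains were treated by Zimmer \cite{Z1,Z3} and by Wang and Zimmer \cite{WZ}. For $\C$-convex domains with $C^1$ or Lipschitz boundary there are necessary conditions in \cite{Z2,BGNT}, and Sarkar \cite{Sa} recently proved that a smoothly bounded $\C$-convex domain is Gromov hyperbolic exactly when it has finite type. The statement closest to ours is in \cite{Z3}: for $n\ge2$ and $B\subset\R^n$ a convex domain without lines, $B+i\R^n$ is Gromov hyperbolic if and only if $B$ is unbounded and its Hilbert distance is Gromov hyperbolic. Elliptic tubes, however, are in general neither convex nor smoothly bounded.

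Our main result is that \emph{$D^e$ is Gromov hyperbolic if and only if $D$ is}, for every properly convex $D$ (Theorem \ref{main}). The hyperbolicity constant of $D^e$ depends only on that of $D$, and the Gromov compactification of $D^e$ is its closure in $\CP^n$ (Theorem \ref{boundary}). We work with a family of tubes $D^\theta$, $0<\theta\le\pi$, in which the discs are replaced by lenses and $D^{\pi/2}=D^e$. The theorem of \cite{AS} holds for the whole family. Ours holds for all $\theta<\pi$, and this range is sharp.

Section \ref{sec:prelim} collects the facts on Hilbert geometry that we use, and expresses the hyperbolicity of $D$ as a decay of norms along segments.

In section \ref{sec:tubes} we define the tubes $D^\theta$ and prove that they are $\C$-convex and complete.

In section \ref{sec:gromov} we compute their Kobayashi metric up to a factor depending only on $\theta$. It follows that the retraction of $D^\theta$ onto a hyperbolic base contracts exponentially, and this gives the main result.

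Section \ref{sec:manifolds} concerns the complexification $M^e=D^e/\Gamma$ of a convex real projective manifold $M=D/\Gamma$, introduced in \cite{AS}. We show that $M^e$ is Stein when $D$ is Gromov hyperbolic. For compact manifolds, with no hypothesis on $D$, we show that biholomorphisms of the complexifications restrict to isometries of the real manifolds.

\section{Convex cones and Gromov hyperbolic spaces}\label{sec:prelim}

Throughout, $n\ge2$ and $D\subset\RP^n$ is a \textbf{properly convex domain}, that is, a bounded convex open subset of an affine chart. Let $C\subset\R^{n+1}$ be one of the two convex cones over $D$. Let $\F$ be the set of non-zero linear forms that are non-negative on $C$, extended $\C$-linearly to $\C^{n+1}$. It is a convex cone with compact base, and it spans the dual space. A real vector $x$ lies in $C$ (resp.\ $\overline C$) if and only if $f(x)>0$ (resp.\ $f(x)\ge0$) for all $f\in\F$. Each $x\in C$ defines a norm
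$$|v|_x=\max_{f\in\F}\frac{|f(v)|}{f(x)},\qquad v\in\C^{n+1},$$
and $|v|_{x+y}\le|v|_x$ for $y\in\overline C$. If $v$ is real, $|v|_x=\min\{s\ge0 : sx\pm v\in\overline C\}$.

A \textbf{chord} is a pair $(a,b)$ of vectors of $\partial C$ with $a+b\in C$. Given a chord, we choose $f_a,f_b\in\F$ with
$$f_a(a)=f_b(b)=0,\qquad f_a(b)=f_b(a)=1,$$
and we put $H=\ker f_a\cap\ker f_b\subset\R^{n+1}$. Then $\R^{n+1}=\R a\oplus\R b\oplus H$. If $\partial D$ is of class $C^1$, then $H$ depends only on $[a]$ and $[b]$. The \textbf{Hilbert distance} is given by
$$d_D([a+sb],[a+tb])=\tfrac12|\log(s/t)|,\qquad s,t>0.$$
Straight segments are geodesics, and plane sections of $D$ are isometrically embedded.

In a metric space $(X,d)$ put $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$. The space is \textbf{$\delta$-hyperbolic} if
$$(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta$$
for all $x,y,z,o$, and \textbf{Gromov hyperbolic} if this holds for some $\delta$. Suppose that $X$ is also proper and geodesic. Then $(x|y)_o$ differs by a bounded amount from the distance between $o$ and any geodesic joining $x$ to $y$. Moreover $X$ has a metrizable \textbf{Gromov compactification}, in which two sequences $x_j,y_j$ converging to boundary points have the same limit if and only if $(x_j|y_j)_o\to\infty$. See \cite[III.H]{BH}.

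\begin{theorem}[Benz\'ecri]\label{benz}
There is $R_n$ such that, for every $D$ and every $x\in D$, some affine chart has $x=0$ and $B(0,1)\subset D\subset B(0,R_n)$.
\end{theorem}
\begin{proof} This is a form of the compactness theorem of \cite{Bz}. \end{proof}

In such a chart we say that $D$ is \textbf{normalized} at $x$, and we take for $C$ the cone over $D\times\{1\}$. A sequence of normalized domains has a subsequence converging in the Hausdorff sense, and the Hilbert distances then converge locally uniformly. In particular a limit of $\delta$-hyperbolic domains is $\delta$-hyperbolic.

\begin{theorem}\label{kn}
If $(D,d_D)$ is Gromov hyperbolic, then $D$ is strictly convex and $\partial D$ is of class $C^1$.
\end{theorem}
\begin{proof} See \cite{KN} and \cite{Be1}. \end{proof}

The next proposition is a version of the Anosov property of the geodesic flow \cite{Be2}. A related expansion property appears in \cite{WZ}.

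\begin{proposition}\label{anosov}
For every $\delta$ there is $\beta\in(0,1]$, independent of $n$, such that if $(D,d_D)$ is $\delta$-hyperbolic, $(a,b)$ is a chord and $h\in H$, then
$$|h|_{a+tb}\le2(s/t)^\beta\,|h|_{a+sb}\qquad(0<s\le t).$$
\end{proposition}
\begin{proof}
It suffices to find $\Lambda=\Lambda(\delta)\ge2$ such that $|h|_{a+\Lambda b}\le\frac12|h|_{a+b}$ always holds. Applying this to the chords $(a,\Lambda^jsb)$ gives the statement with $\beta=\log2/\log\Lambda$. Intersecting $C$ with the span of $a,b,h$, we may assume $n=2$.

If there is no such $\Lambda$, there are $\delta$-hyperbolic domains $D_j$, chords $(a_j,b_j)$ and vectors $h_j\in H_j$ with $|h_j|_{a_j+b_j}=1$ and $|h_j|_{a_j+jb_j}>\frac12$. Normalize $D_j$ so that $a_j+b_j=e=(0,0,1)$. Choose $f_j\in\F_j$ with $f_j(e)=1$ and
$$1\ge|f_j(h_j)|>\tfrac12f_j(a_j+jb_j)\ge\tfrac12\max\{1,jf_j(b_j)\}.$$
The vectors $b_j,h_j$ have norm $|\cdot|_e$ at most $1$, and the forms $f_j,f_{a_j},f_{b_j}$ take the value $1$ at $e$. By the normalization all of them are bounded. Pass to a subsequence along which they converge and $D_j\to D_\infty$. Call $b,h,f,g$ the limits of $b_j,h_j,f_j,f_{b_j}$.

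We have $b\ne0$, because $f_{a_j}(b_j)=1$. Also
$$f(e)=g(e)=1,\qquad f(b)=g(b)=0,\qquad g(h)=0,\qquad|f(h)|\ge\tfrac12.$$
So the $\delta$-hyperbolic domain $D_\infty$ has two distinct supporting lines at $[b]$. This contradicts Theorem \ref{kn}.
\end{proof}

We write $k_X$ and $\kappa_X$ for the Kobayashi distance and metric of a complex manifold $X$, with $\kappa(0;1)=1$ on the unit disc. The distance $k_X$ is the integrated form of $\kappa_X$ (see \cite{JP}). For the sector
$$\Sigma_\theta=\{\zeta\in\C\setminus\{0\} : |\arg\zeta|<\theta\},\qquad0<\theta\le\pi,$$
we have
\begin{equation}\label{sector}
\kappa_{\Sigma_\theta}(\zeta;w)=\frac{\pi}{4\theta}\,\frac{|w|}{|\zeta|\cos\left(\frac{\pi}{2\theta}\arg\zeta\right)}\ \ge\ \frac{|w|}{2|\zeta|(\theta-|\arg\zeta|)}.
\end{equation}

\section{Tubes of arbitrary angle}\label{sec:tubes}

For $0<\theta\le\pi$, the \textbf{tube of angle $\theta$} over $D$ is
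$$D^\theta=\{[a+\zeta b] : (a,b)\text{ is a chord},\ \zeta\in\Sigma_\theta\}\subset\CP^n.$$
We call the map $\Sigma_\theta\ni\zeta\mapsto[a+\zeta b]$ a \textbf{leaf}. For $\theta=\pi/2$ its image is the disc whose diameter is the segment of $D$ from $[a]$ to $[b]$. Hence $D^{\pi/2}=D^e$. We often use the same letter for a non-zero vector and for its class in $\CP^n$.

Consider the open convex cone
$$K_\theta=\{z\in\C^{n+1} : f(z)\neq0\text{ and }0<\arg f(z)<\theta\text{ for all }f\in\F\}.$$
For $\theta=\pi/2$, description (2) below is due to Lempert \cite{Le} and description (3) to Rugh \cite{Ru}.

\begin{lemma}\label{descr}
For $z\in\C^{n+1}\setminus\{0\}$ the following are equivalent:
\begin{enumerate}
\item $[z]\in D^\theta$;
\item $f(z)\ne0$ and $f(z)/g(z)\in\Sigma_\theta$ for all $f,g\in\F$;
\item a complex multiple of $z$ lies in $K_\theta$.
\end{enumerate}
In this case $[z]=[a+e^{i\alpha}b]$ for a chord $(a,b)$ and some $\alpha\in[0,\theta)$, which must equal
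$$u(z)=\max_{f,g\in\F}\arg\frac{f(z)}{g(z)}.$$
If $\alpha>0$, the chord is unique up to a common positive factor.
\end{lemma}
\begin{proof}
Let $S(z)=\{f(z):f\in\F\}$. Assume (1). After rescaling $b$, and exchanging $a$ and $b$ if necessary, we may take $z=a+e^{i\alpha}b$ with $0\le\alpha<\theta$. Then
\begin{equation}\label{S}
S(z)=\{\zeta\ne0 : 0\le\arg\zeta\le\alpha\},
\end{equation}
the two edges coming from $f_b$ and $f_a$. This gives (3) and $\alpha=u(z)$. Two representatives of this form differ by a factor that preserves $S(z)$, hence by a positive one. This proves the uniqueness.

Clearly (3) implies (2). Assume (2). Then $S(z)$ is the cone over a compact convex subset of $\C\setminus\{0\}$. After multiplying $z$ by a scalar, \eqref{S} holds with some $\alpha<\theta$. If $\alpha=0$, then $z\in C$. Otherwise write $z=a+e^{i\alpha}b$ with $a,b$ real. For $f\in\F$ the numbers $f(a),f(b)$ are non-negative and not both zero, and each of them vanishes for some $f$. So $(a,b)$ is a chord.
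\end{proof}

Thus $D^\theta$ is a domain. The function $u$ is continuous and plurisubharmonic on $D^\pi$, being the maximum of a compact family of pluriharmonic functions. We have $D^\theta=\{u<\theta\}$ and $D=\{u=0\}$. On $D^e$ it is the function $u$ of \cite{AS}.

The following theorem is due to \cite{AS} for $\theta=\pi/2$. For that angle the line sections were also studied by Dubois \cite{Du}.

\begin{theorem}\label{cconvex}
For $0<\theta\le\pi$ the tube $D^\theta$ is $\C$-convex and complete Kobayashi-hyperbolic.
\end{theorem}
\begin{proof}
Let $L=\mathbb P(W)$ be a complex line meeting $D^\theta$. The set $L\cap D^\theta$ is the image of the convex set $W\cap K_\theta$, so it is connected. Consider the convex set of forms
$$\Xi=\{f-e^{i\theta}g : f,g\in\F\cup\{0\},\ (f,g)\ne(0,0)\}.$$
By Lemma \ref{descr}, no $\xi\in\Xi$ vanishes at a point of $D^\theta$. If $z\notin D^\theta$, then $S(z)$ contains $0$ or is a sector of opening at least $\theta$, so some $\xi\in\Xi$ vanishes at $z$. Hence $L\setminus D^\theta$ is the image of $\Xi$ under the continuous map $\xi\mapsto L\cap\ker\xi$. It is non-empty and connected, so $L\cap D^\theta$ is a simply connected proper subset of $L$. This is $\C$-convexity.

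Fix $o\in C$ and consider the forms $f,g\in\F$ with $f(o)=g(o)=1$. The maps $f/g:D^\theta\to\Sigma_\theta$ separate points, so $k_{D^\theta}$ is a distance. They send a given Kobayashi ball centred at $[o]$ into a single compact set $Q\subset\Sigma_\theta$. Let $z$ be in the closure of this ball in $\CP^n$. Some $g$ does not vanish at $z$, and then $f(z)/g(z)\in Q$ for all $f$. So no $f$ vanishes at $z$, and all the ratios lie in $Q$. By Lemma \ref{descr}, $z\in D^\theta$. Therefore closed balls are compact.
\end{proof}

From now on $k=k_{D^\theta}$ and $\kappa=\kappa_{D^\theta}$. The space $(D^\theta,k)$ is a proper length space, hence geodesic. The \textbf{height} of $z$ is $r(z)=k(z,D)$. For $t\ge0$ put
\begin{equation}\label{eps}
\eps(t)=\frac{4\theta}{\pi}\arctan e^{-2t},\qquad\alpha(t)=\theta-\eps(t);\qquad\text{then}\quad\theta e^{-2t}\le\eps(t)\le\frac{4\theta}{\pi}e^{-2t}.
\end{equation}
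By \eqref{sector}, $t\mapsto e^{i\alpha(t)}$ is the unit speed geodesic ray of $\Sigma_\theta$ that leaves the positive axis orthogonally at $1$. The next statement is in \cite{Le,AS} for $\theta=\pi/2$.

\begin{proposition}\label{leaves}
The leaves are isometric embeddings, $k=\frac{\pi}{2\theta}d_D$ on $D$, and $u(z)=\alpha(r(z))$.
\end{proposition}
\begin{proof}
The map $f_a/f_b:D^\theta\to\Sigma_\theta$ is a holomorphic left inverse of the leaf of $(a,b)$. With \eqref{sector} this gives the first two claims. The same map sends $D$ to the positive axis, so $[a+e^{i\alpha(t)}b]$ is at distance exactly $t$ from $D$.
\end{proof}

For $z=[a+e^{i\alpha}b]$ with $0<\alpha<\pi$, and for $t\ge0$, define
$$P_tz=[a+e^{i\alpha(t)}b]\in D^\theta.$$
For $z\in D$ put $P_0z=z$. Then $P_0z\in D$ and $r(P_tz)=t$. If $z\in D^\theta$ and $t\le r(z)$, then $k(z,P_tz)=r(z)-t$.

\begin{lemma}\label{limits}
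Let $\theta<\pi$. Let normalized domains $D_j$ converge to a strictly convex domain $D$, and let $z_j\in D_j^\theta$ converge to $p\in\CP^n$. Then exactly one of the following holds.
\begin{enumerate}
\item $p\in\partial D$ and $P_0z_j\to p$.
\item $p\in D^\pi$, $u(p)\le\theta$ and $P_0z_j\to P_0p\in D$. If moreover $u(p)=\theta$, then $r(z_j)\to\infty$ and $P_tz_j\to P_tp$ for every $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial D\cap D^\pi=\emptyset$, the alternative is determined by $p$, and we may argue along subsequences. Write $z_j=[a_j+e^{i\alpha_j}b_j]$, where the last coordinate of $a_j+b_j$ is $1$. We may assume $(a_j,b_j,\alpha_j)\to(a,b,\alpha)$, with $a,b\in\partial C$ and $\alpha\le\theta<\pi$. The last coordinate of $a+e^{i\alpha}b$ is non-zero, so $p=[a+e^{i\alpha}b]$. If $a+b\in C$, then $(a,b)$ is a chord and (2) holds. Otherwise strict convexity forces $a$ and $b$ to be multiples of $a+b$, and (1) holds.
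\end{proof}

\section{The Kobayashi metric and Gromov hyperbolicity of tubes}\label{sec:gromov}

Until Proposition \ref{pi} we assume $0<\theta<\pi$. Let $z=a+e^{i\alpha}b$, where $(a,b)$ is a chord and $0\le\alpha<\theta$. A tangent vector at $[z]$ is a vector of $\C^{n+1}$ modulo $z$. It has a unique representative $\tau b+h$ with $\tau\in\C$ and $h\in H\oplus iH$. Put
$$N_\eps(v)=|v|_{a+\eps b}+|v|_{b+\eps a}.$$

\begin{theorem}\label{metric}
There is $A_0$, depending only on $\theta$, such that for every properly convex $D$, with $\eps=\theta-\alpha$,
$$A_0^{-1}\left(\frac{|\tau|}{\eps}+N_\eps(h)\right)\le\kappa(z;\tau b+h)\le A_0\left(\frac{|\tau|}{\eps}+N_\eps(h)\right).$$
\end{theorem}
\begin{proof}
Let $v=\tau b+h$ and $z'=e^{i\eps/2}z$. Since $\theta/2\le\theta-\eps/2<\theta$, there is $c=c(\theta)>0$ such that, for all $f\in\F$,
\begin{align*}
\Im f(z')&=\sin(\eps/2)f(a)+\sin(\theta-\eps/2)f(b)\ge c\,f(b+\eps a),\\
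-\Im\big(e^{-i\theta}f(z')\big)&=\sin(\theta-\eps/2)f(a)+\sin(\eps/2)f(b)\ge c\,f(a+\eps b).
\end{align*}
Hence $e^{i\eps/2}(z+\zeta v)\in K_\theta$ whenever $|\zeta|N_\eps(v)<c$, and so $\kappa(z;v)\le N_\eps(v)/c$. The upper bound follows, because $N_\eps(b)\le1/\eps+1\le(1+\pi)/\eps$.

For the lower bound, let $\zeta=s+te^{\pm i\alpha}\neq0$ with $s,t\ge0$. Then
$$|\zeta|\sin(\theta-|\arg\zeta|)=s\sin\theta+t\sin\eps\le s+\eps t.$$
Since $\sin\varphi\ge\varphi\sin\theta/\theta$ on $[0,\theta]$, \eqref{sector} gives
$$\kappa_{\Sigma_\theta}(\zeta;w)\ge c'\frac{|w|}{s+\eps t},\qquad c'=\frac{\sin\theta}{2\theta}.$$
For $f\in\F$, the map $f/f_b:D^\theta\to\Sigma_\theta$ has value $f(a)+e^{i\alpha}f(b)$ at $z$, and derivative $f(v)$ along $v$. The map $f/f_a$ has value $f(b)+e^{-i\alpha}f(a)$ and derivative $e^{-i\alpha}f(v')$, where $v'=v-\tau e^{-i\alpha}z=h-\tau e^{-i\alpha}a$. Therefore
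$$\kappa(z;v)\ge c'\max\{|v|_{a+\eps b},\,|v'|_{b+\eps a}\}.$$
Testing with $f_a$ shows that $|\tau|/\eps\le|v|_{a+\eps b}$. Finally $N_\eps(h)\le|v|_{a+\eps b}+|v'|_{b+\eps a}+2|\tau|/\eps$.
\end{proof}

In the next three statements $(D,d_D)$ is $\delta$-hyperbolic. All constants, including those implied by $\lesssim$ and $O(1)$, depend only on $\delta$ and $\theta$. Deducing hyperbolicity from exponential expansion towards the boundary is the strategy of \cite{WZ}, where the expansion takes place outside a compact set. Here the role of that set is played by the unbounded space $D$.

\begin{proposition}\label{contraction}
There are $A,\lambda>0$ such that, if $k(z,w)\le1$ and $0\le t\le\min\{r(z),r(w)\}$, then
$$k(P_tz,P_tw)\le Ae^{-\lambda(r(z)-t)}.$$
\end{proposition}
\begin{proof}
By Theorem \ref{kn} the chords form a $C^1$ manifold, open in $(\partial C\setminus\{0\})^2$. Its tangent vectors at $(a,b)$ are
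$$\dot a=\mu a+h_1,\qquad\dot b=\nu b+h_2,\qquad\mu,\nu\in\R,\quad h_1,h_2\in H.$$
The differential of $(a,b,\alpha)\mapsto[a+e^{i\alpha}b]$ sends $(\dot a,\dot b,\dot\alpha)$ to
$$v=e^{i\alpha}(\nu-\mu+i\dot\alpha)\,b+(h_1+e^{i\alpha}h_2).$$
For $0<\alpha<\theta$ this differential is onto. So $P_t$ is of class $C^1$ on $D^\theta\setminus D$, and $dP_t(v)$ is given by the same formula with $\alpha(t)$ and $0$ in place of $\alpha$ and $\dot\alpha$.

Let $z=[a+e^{i\alpha}b]$ have $r(z)\ge\max\{t,1\}$. Put $\eps=\eps(r(z))$ and $\eps'=\eps(t)\ge\eps$. By \eqref{eps} we have $\theta/2\le\alpha<\theta$, so $\sin\alpha$ is bounded below. For $f\in\F$ and $j=1,2$ we have $|f(h_1+e^{i\alpha}h_2)|\ge|f(h_j)|\sin\alpha$. Theorem \ref{metric} now gives
\begin{align*}
|\nu-\mu|/\eps+N_\eps(h_1)+N_\eps(h_2)&\lesssim\kappa(z;v),\\
\kappa(P_tz;dP_t(v))&\lesssim|\nu-\mu|/\eps'+N_{\eps'}(h_1)+N_{\eps'}(h_2).
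\end{align*}
Proposition \ref{anosov}, applied to $(a,b)$ and $(b,a)$, gives $N_{\eps'}(h_j)\le2(\eps/\eps')^\beta N_\eps(h_j)$. With $\lambda=2\beta$ and \eqref{eps} we obtain
\begin{equation}\label{inf}
\kappa(P_tz;dP_t(v))\lesssim e^{-\lambda(r(z)-t)}\kappa(z;v).
\end{equation}

Now let $z,w,t$ be as in the statement. If $r(z)<t+3$, the triangle inequality gives $k(P_tz,P_tw)\le8$, which suffices. Otherwise join $z$ to $w$ by a piecewise $C^1$ curve of length less than $2$. On this curve $r\ge r(z)-2\ge t+1$, and we integrate \eqref{inf} along it.
\end{proof}

Fix $T>0$ with $Ae^{-\lambda T}\le\frac12$.

\begin{lemma}\label{vertical}
There is $B$ with the following property. If $r\ge r(y)\ge T$ on a geodesic segment from $y$ to $z$, then
$$k(P_ty,P_tz)\le Be^{-\lambda(r(y)-t)}\qquad(0\le t\le r(y)).$$
\end{lemma}
\begin{proof}
First consider any geodesic segment of length $\ell$, with endpoints $x,x'$, on which $r\ge\rho$. Cutting it into at most $\ell+1$ pieces of length at most $1$, we get
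\begin{equation}\label{pieces}
k(P_tx,P_tx')\le A(\ell+1)e^{-\lambda(\rho-t)}\qquad(0\le t\le\rho).
\end{equation}
Suppose in addition that $\rho\ge T$ and $r(x),r(x')\le\rho+1$. Taking $t=\rho-T$ gives $\ell\le2(T+1)+\frac12(\ell+1)$, that is, $\ell\le4T+5$.

Now let $\sigma:[0,L]\to D^\theta$ be the given geodesic, and let $m=r(y)$. Put $s_0=0$. For $j\ge1$ let $s_j$ be the largest $s$ with $r(\sigma(s))\le m+j$. Then $s_j=L$ for large $j$. If $s_j<L$, we have $r\ge m+j$ on $\sigma([s_j,s_{j+1}])$, and $r\le m+j+1$ at its endpoints. So this piece has length at most $4T+5$. Summing \eqref{pieces} over the pieces,
$$k(P_ty,P_tz)\le A(4T+6)\sum_{j\ge0}e^{-\lambda(m+j-t)}.\qedhere$$
\end{proof}

For each unordered pair $z,w\in D^\theta$ choose a geodesic joining them, and let $m(z,w)$ be the minimum of $r$ on it.

\begin{proposition}\label{formula}
Let $z,w\in D^\theta$ and $m=m(z,w)$.
\begin{enumerate}
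\item If $m\ge T$, then $k(P_tz,P_tw)\le2Be^{-\lambda(m-t)}$ for $0\le t\le m$.
\item $k(z,w)=r(z)+r(w)-2m+k(P_0z,P_0w)+O(1)$.
\item If $0\le t\le\min\{r(z),r(w)\}$, then $m\ge t-\frac12k(P_tz,P_tw)-O(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y$ be a point of the geodesic with $r(y)=m$. Suppose $m\ge T$. Lemma \ref{vertical} applies on both sides of $y$ and gives (1). It also gives $k(y,P_mz)\le B$, so $k(y,z)=r(z)-m+O(1)$, and likewise for $w$. Since $k(P_0z,P_0w)\le2B$, (2) follows in this case.

Suppose $m<T$. Let $z'$ and $w'$ be the first and the last point at which $r\le T$, going from $z$ to $w$. Either $z'=z$, or $r(z')=T$ and $k(z',P_Tz)\le B$ by Lemma \ref{vertical}. In both cases $k(z',P_0z)\le B+T$. Likewise $k(w',P_0w)\le B+T$. Hence
$$k(z,w)=k(z,z')+k(z',w')+k(w',w)=r(z)+k(P_0z,P_0w)+r(w)+O(1),$$
which is (2).

For (3), compare (2) with the inequality $k(z,w)\le r(z)+r(w)-2t+k(P_tz,P_tw)$.
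\end{proof}

\begin{theorem}\label{main}
Let $D\subset\RP^n$ be a properly convex domain, and let $0<\theta<\pi$. Then $(D^\theta,k)$ is Gromov hyperbolic if and only if $(D,d_D)$ is. If $D$ is $\delta$-hyperbolic, then $D^\theta$ is $\delta'$-hyperbolic with $\delta'$ depending only on $\delta$ and $\theta$. In particular this holds for the elliptic tube $D^e$.
\end{theorem}
\begin{proof}
If $D^\theta$ is Gromov hyperbolic, so is $D$, by Proposition \ref{leaves}.

Let $D$ be $\delta$-hyperbolic. It is enough to prove the hyperbolicity inequality for one base point, at the cost of doubling the constant \cite[III.H]{BH}. Take $o\in D$. Since $m(z,o)=0$, Proposition \ref{formula}(2) gives
\begin{equation}\label{product}
(z|w)_o=(P_0z|P_0w)_o+m(z,w)+O(1).
\end{equation}
Let $x,y,z\in D^\theta$. We must show that $(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-O(1)$. By symmetry we may assume $m(x,z)\le m(z,y)$. If $m(z,y)<T$, the inequality follows from \eqref{product} and the hyperbolicity of $D$.

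Suppose $m(z,y)\ge T$. Then $k(P_0z,P_0y)\le2B$, so
$$(P_0x|P_0y)_o\ge(P_0x|P_0z)_o-2B.$$
Let $t=m(x,z)$. We claim that $m(x,y)\ge t-O(1)$. This is trivial if $t<T$. If $t\ge T$, two applications of Proposition \ref{formula}(1) give $k(P_tx,P_ty)\le4B$, and Proposition \ref{formula}(3) proves the claim. By \eqref{product} we conclude that $(x|y)_o\ge(x|z)_o-O(1)$.
\end{proof}

For bounded Gromov hyperbolic $\C$-convex domains with Lipschitz boundary, the conclusion of the next theorem is proved in \cite{BGNT}. The proof below needs no regularity of $\partial D^\theta$.

\begin{theorem}\label{boundary}
If $D$ is Gromov hyperbolic and $0<\theta<\pi$, the identity of $D^\theta$ extends to a homeomorphism from its closure in $\CP^n$ onto its Gromov compactification.
\end{theorem}
\begin{proof}
Let $z_j,w_j\in D^\theta$ converge to $p,q\in\partial D^\theta$. We show that $(z_j|w_j)_o\to\infty$ if and only if $p=q$. The closure of the diagonal in the product of the two compactifications is then the graph of a bijection, which is a homeomorphism by compactness.

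We use \eqref{product}, and Lemma \ref{limits} with $D_j=D$. By that lemma, a point of $\partial D^\theta$ either lies in $\partial D$ or satisfies $u=\theta$. Put $m_j=m(z_j,w_j)$.

If $p=q\in\partial D$, the segments from $P_0z_j$ to $P_0w_j$ leave every compact subset of $D$. So $(P_0z_j|P_0w_j)_o\to\infty$.

Suppose that $p\ne q$ and that at least one of them lies in $\partial D$. Then these segments meet a fixed compact subset of $D$; if both points lie in $\partial D$, this follows from strict convexity. Thus $(P_0z_j|P_0w_j)_o$ is bounded, and $k(P_0z_j,P_0w_j)\to\infty$. By Proposition \ref{formula}(1), $m_j<T$ for large $j$. So $(z_j|w_j)_o$ is bounded.

Finally suppose $u(p)=u(q)=\theta$. Then $(z_j|w_j)_o-m_j$ is bounded. If $p=q$, then $k(P_tz_j,P_tw_j)\to0$ for every $t$, and $m_j\to\infty$ by Proposition \ref{formula}(3). Conversely, if $m_j\to\infty$, Proposition \ref{formula}(1) gives $P_1p=P_1q$. The uniqueness in Lemma \ref{descr} then gives $p=q$.
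\end{proof}

\begin{corollary}
A biholomorphism between the elliptic tubes over two Gromov hyperbolic domains extends to a homeomorphism of the closures.
\end{corollary}
\begin{proof}
It is an isometry, so it extends to the Gromov compactifications.
\end{proof}

\begin{corollary}
If $\partial D$ is real analytic, then $D^e$ is Gromov hyperbolic. If a discrete group $\Gamma$ of projective maps acts cocompactly on $D$, then $D^e$ is Gromov hyperbolic if and only if $D$ is strictly convex, if and only if $\Gamma$ is word hyperbolic.
\end{corollary}
\begin{proof}
Benoist proved the same statements for $(D,d_D)$ in \cite{Be1} and \cite{Be2}. Apply Theorem \ref{main}.
\end{proof}

Theorem \ref{cconvex} includes the angle $\pi$, but Theorem \ref{main} cannot.

\begin{proposition}\label{pi}
For $n\ge2$ the tube $D^\pi$ is never Gromov hyperbolic.
\end{proposition}
\begin{proof}
Choose a chord $(a,b)$, a vector $h\in H\setminus\{0\}$, and $g\in\F$ with $g(h)\ne0$. If $\Im\zeta_1,\Im\zeta_2>0$, then $h+\zeta_1a+\zeta_2b\in K_\pi$. So the map
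$$\Phi(s)=[h+ie^{-s_1}a+ie^{-s_2}b],\qquad s\in[0,\infty)^2,$$
satisfies $k(\Phi(s),\Phi(s'))\le\frac12\|s-s'\|_\infty$. On the vectors defining $\Phi$, the modulus of $g$ lies between $|g(h)|$ and $|g(h)|+g(a+b)$. By \eqref{sector}, $k_{\Sigma_\pi}(\zeta,\zeta')\ge\frac14\big|\log|\zeta/\zeta'|\big|$. Using the maps $f_b/g$ and $f_a/g$, we get
$$k(\Phi(s),\Phi(s'))\ge\tfrac14\|s-s'\|_\infty-\mathrm{const}.$$
Thus a Euclidean quadrant embeds quasi-isometrically in $D^\pi$. This is impossible in a geodesic Gromov hyperbolic space \cite[III.H.1.9]{BH}.
\end{proof}

\section{Steinness and rigidity of complexified projective manifolds}\label{sec:manifolds}

A \textbf{convex real projective manifold} is a quotient $M=D/\Gamma$, where $\Gamma\subset PGL_{n+1}(\R)$ acts freely and properly discontinuously on $D$. The group $\Gamma$ acts on $D^\theta$ and preserves $u$. The map $P_0$ is equivariant and sends bounded sets to bounded sets, so this action is also free and properly discontinuous. Put $M^\theta=D^\theta/\Gamma$. For $\theta=\pi/2$ this is the complexification $M^e$ of \cite{AS}.

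\begin{theorem}\label{stein}
If $D$ is Gromov hyperbolic and $0<\theta<\pi$, then $M^\theta$ is Stein, whether or not $M$ is compact.
\end{theorem}
\begin{proof}
Fix $N>\max\{1,\tan^2(\theta/2)\}$. For each $x\in D$ choose a chart in which $D$ is normalized at $x$. In this chart $D^\pi\subset\C^n$, and the function
$$q_x(z)=\tfrac12+N\|\Im z\|^2-\|\Re z\|^2$$
is strictly plurisubharmonic. We need two properties of it.

(a) \emph{There is $R$, independent of $x$, such that $d_D(x,P_0z)\le R$ for all $z\in D^\theta$ with $q_x(z)\ge0$.} Otherwise take $x_j,z_j$ with $q_{x_j}(z_j)\ge0$ and $d_D(x_j,P_0z_j)\to\infty$. In the chosen charts, along a subsequence, the domains converge to some $D_\infty$ and $z_j\to p$. The domain $D_\infty$ is Gromov hyperbolic, hence strictly convex. Case (2) of Lemma \ref{limits} is excluded, so $p\in\partial D_\infty$. Then $p$ is real and $\|p\|\ge1$, so $\lim q_{x_j}(z_j)\le-\frac12$. This is a contradiction.

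(b) \emph{There is a neighbourhood $U_x\Subset D$ of $x$ such that $q_x(z)\ge\frac14$ for all $z\in D^\theta$ with $P_0z\in U_x$.} By Lemma \ref{limits} it suffices to show that $q_x(p)\ge\frac12$ when $p=[a+e^{i\alpha}b]$, $a+b=(0,1)$ and $0\le\alpha\le\theta$. Write $b=(y,t)$, with $y\in\R^n$ and $0<t<1$. In the chart,
$$p=\frac{e^{i\alpha}-1}{1-t+te^{i\alpha}}\,y.$$
The scalar factor is zero or has argument within $\alpha/2$ of $\pi/2$. So $\|\Re p\|\le\tan(\theta/2)\|\Im p\|$, which proves (b).

Choose a finite or infinite sequence $x_1,x_2,\dots$ in $D$ whose image in $M$ is locally finite, and such that the sets $\Gamma U_{x_j}$ cover $D$. Define
$$\Psi=-\log(1-u/\theta)+\sum_j j\sum_{\gamma\in\Gamma}\max\{q_{x_j}\circ\gamma,0\}.$$
By (a) the sum is locally finite on $D^\theta$. So $\Psi$ is continuous, plurisubharmonic and $\Gamma$-invariant. By (b), near every point some summand is smooth and strictly plurisubharmonic. On $\{\Psi\le c\}$ the height is bounded, and $P_0$ takes values in $\bigcup_{j\le4c}\Gamma U_{x_j}$. Hence $\Psi$ induces a continuous strictly plurisubharmonic exhaustion of $M^\theta$. A manifold with such an exhaustion is Stein \cite{Na}.
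\end{proof}

Theorem \ref{stein} applies to all compact strictly convex projective manifolds. We do not know whether $M^e$ is Stein for every $D$.

The last theorem needs no hyperbolicity. Burns and Hind \cite{BuH} proved the analogous statement for Grauert tubes over compact Riemannian manifolds, by a different method.

\begin{theorem}
Let $M_1=D_1/\Gamma_1$ and $M_2=D_2/\Gamma_2$ be compact convex real projective manifolds, and let $0<\theta\le\pi$. Every biholomorphism $M_1^\theta\to M_2^\theta$ maps $M_1$ onto $M_2$, isometrically for the Hilbert distances. If $D_1$ is strictly convex, it is induced by a real projective map.
\end{theorem}
\begin{proof}
Open $\C$-convex sets are homeomorphic to balls \cite[Section 2.4]{APS}. So the map lifts to an equivariant biholomorphism $F:D_1^\theta\to D_2^\theta$. The function $u\circ F$ is $\Gamma_1$-invariant, and attains its maximum $\alpha$ over $D_1$ at some point $x$. Write $F(x)=[a+e^{i\alpha}b]$ and put
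$$G=(f_a/f_b)\circ F:D_1^\theta\to\Sigma_\theta.$$
Then $G(x)=e^{i\alpha}$ and $|\arg G|\le\alpha$ on $D_1$. Hence $d_x\log G$ is real on real vectors.

Let $\mathfrak c$ be the Carath\'eodory--Reiffen norm of $D_1^\theta$ at $x$. It is invariant under complex conjugation. The disc $\zeta\mapsto F^{-1}[a+\zeta b]$ is a right inverse of $G$ through $x$. It provides a tangent vector $w$ with
$$d_x\log G(w)=1,\qquad\mathfrak c(w)\le\kappa_{\Sigma_\theta}(G(x);d_xG(w)).$$
The real vector $v=\frac12(w+\overline w)$ has the same two properties.

Let $\phi$ be a leaf of $D_1^\theta$ with $\phi(1)=x$, tangent to $v$. It has a holomorphic left inverse, so it is an isometry for the Carath\'eodory--Reiffen metric. Thus $G\circ\phi:\Sigma_\theta\to\Sigma_\theta$ does not decrease the Poincar\'e metric at $1$. By the Schwarz--Pick lemma it is an automorphism. It maps the positive axis onto a complete geodesic contained in $\{|\arg\zeta|\le\alpha\}$. The only such geodesic is the positive axis itself, so $\alpha=0$.

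Therefore $F(D_1)\subset D_2$, and equality holds by symmetry. By Proposition \ref{leaves}, $F|_{D_1}$ is an isometry of the Hilbert distances.

If $D_1$ is strictly convex, its only geodesics are the segments \cite{dlH}. Then $F|_{D_1}$ and its inverse map segments to segments, so $F|_{D_1}$ is projective by the fundamental theorem of projective geometry. By the identity principle $F$ is the same projective map on all of $D_1^\theta$.
\end{proof}

\begin{thebibliography}{BGNT}

\bibitem[AS]{AS} D. Alessandrini, A. Saracco, \emph{Convexity properties and complete hyperbolicity of Lempert's elliptic tubes}, arXiv:1002.3338.

\bibitem[APS]{APS} M. Andersson, M. Passare, R. Sigurdsson, \emph{Complex convexity and analytic functionals}, Birkh\"auser, 2004.

\bibitem[BB]{BB} Z. Balogh, M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000).

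\bibitem[Be1]{Be1} Y. Benoist, \emph{Convexes hyperboliques et fonctions quasisym\'etriques}, Publ. Math. IH\'ES 97 (2003), 181--237.

\bibitem[Be2]{Be2} Y. Benoist, \emph{Convexes divisibles I}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004.

\bibitem[Bz]{Bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

\bibitem[BGNT]{BGNT} F. Bracci, H. Gaussier, N. Nikolov, P. J. Thomas, \emph{Local and global visibility and Gromov hyperbolicity of domains with respect to the Kobayashi distance}, arXiv:2201.03070.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BuH]{BuH} D. Burns, R. Hind, \emph{Symplectic geometry and the uniqueness of Grauert tubes}, Geom. Funct. Anal. 11 (2001).

\bibitem[Du]{Du} L. Dubois, \emph{Projective metrics and contraction principles for complex cones}, J. London Math. Soc. 79 (2009).

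\bibitem[dlH]{dlH} P. de la Harpe, \emph{On Hilbert's metric for simplices}, in: Geometric group theory, vol. 1, Cambridge Univ. Press, 1993.

\bibitem[JP]{JP} M. Jarnicki, P. Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

\bibitem[KN]{KN} A. Karlsson, G. Noskov, \emph{The Hilbert metric and Gromov hyperbolicity}, Enseign. Math. 48 (2002).

\bibitem[Le]{Le} L. Lempert, \emph{Elliptic and hyperbolic tubes}, in: Several complex variables (Stockholm, 1987/1988), Princeton Univ. Press, 1993. Its results are quoted here from \cite{AS}.

\bibitem[Na]{Na} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962).

\bibitem[Ru]{Ru} H. H. Rugh, \emph{Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory}, Ann. of Math. 171 (2010).

\bibitem[Sa]{Sa} A. D. Sarkar, \emph{Gromov hyperbolicity, finite type, and subellipticity on $\C$-convex domains}, arXiv:2610.10445.

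\bibitem[WZ]{WZ} T. Wang, A. Zimmer, \emph{Gromov hyperbolicity of intrinsic metrics from isoperimetric inequalities}, arXiv:2411.06579.

\bibitem[Z1]{Z1} A. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, arXiv:1405.2858.

\bibitem[Z2]{Z2} A. Zimmer, \emph{Gromov hyperbolicity, the Kobayashi metric, and $\C$-convex sets}, arXiv:1602.01444.

\bibitem[Z3]{Z3} A. Zimmer, \emph{Subelliptic estimates from Gromov hyperbolicity}, arXiv:1904.10861.

\end{thebibliography}

\end{document}
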